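\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\begin{document}

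\title{All nearby monodromy eigenvalues are tropical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esterov attached to an embedded toric resolution of a germ $f$ a set of roots of unity, its tropical nearby monodromy eigenvalues. He proved that they are monodromy eigenvalues of $f$ at points close to the origin, and asked whether other such eigenvalues can occur. We show that they cannot. The result extends to non-toric resolutions, and the fans that detect an eigenvalue recover the whole tropicalization of the locus where it occurs.

For a Newton non-degenerate germ in $n$ variables, we give a single product of Varchenko type whose roots other than $1$ are exactly the nearby eigenvalues other than $1$. Each of them is tropical in codimension at most $\lfloor n/2\rfloor-1$, and this bound is sharp. We also show that the positivity of alternating sums of fiber polyhedra proposed by Esterov fails in five variables, and prove a corrected version in all dimensions and codimensions.
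\end{abstract}

\section{Introduction}

\subsection{Nearby and tropical eigenvalues}

Let $(\cS,0)\subset(\C^r,0)$ be a reduced analytic germ of pure dimension $n$, for instance $(\C^n,0)$. Let $f:(\cS,0)\to(\C,0)$ be a holomorphic function whose zero set $X$ is nowhere dense and contains the singular locus of $\cS$. All resolutions of $f$ are understood to be isomorphisms over $\cS\setminus X$.

For $s\in\C$, consider the points of $X$ at which $s$ is an eigenvalue of the Milnor monodromy of $f$. The germ at $0$ of the closure of this set is denoted by $\Sigma_s$. The number $s$ is a {\it nearby monodromy eigenvalue} if $\Sigma_s\ne\varnothing$. These are the numbers that appear in the monodromy conjecture of Denef and Loeser \cite{DL}.

To find them by A'Campo's formula \cite{AC}, one needs the fibers of a resolution over all points near $0$. Esterov \cite{E} proposed to use only the fiber over $0$. From the Euler characteristics of its strata in an embedded toric resolution, he built a weighted fan $\Phi_{m,I}$ in $\R^I_{>0}$ for each order $m$ and each $I\subset\{1,\ldots,r\}$. A root of unity of order $m$ is {\it tropical} if one of these fans is non-zero. It is {\it tropical in codimension $d$} if one of them has a non-zero component of codimension $d$.

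The main theorem of \cite{E} (Theorems 1.1 and 1.5 there) says that tropical eigenvalues are nearby eigenvalues. The converse is posed there as the first essential open question, and is expected to fail for some resolutions from $n=5$ on \cite[Remarks 1.2.1 and 1.7.4]{E}. We prove that it always holds. We work with {\it adapted} log resolutions (Definition \ref{defadapt}). They include embedded toric resolutions and, in generic linear coordinates, all log resolutions that factor through the blow-up of the origin.

\begin{theorem}[Theorem \ref{main} below]\label{thA}
For every adapted resolution of $f$, a root of unity $s$ of order $m$ is a nearby monodromy eigenvalue if and only if it is tropical. Moreover,
$$\Trop\Sigma_s=\overline{\bigcup\nolimits_I\supp\Phi_{m,I}}\qquad\text{and}\qquad\dim\Sigma_s=\max_I\dim\Phi_{m,I}.$$
\end{theorem}

Here $\Trop$ is the local tropicalization, a subset of $(0,\infty]^r$. The orders $m$ that divide the multiplicity of a component of $X$ are set aside in \cite{E} as {\it tautological}; our definition of $\Phi_{m,I}$ covers them too. With this understanding, the polyhedral and constructive Denef--Loeser conjectures \cite[Conjectures 1.3 and 1.6]{E} are equivalent, germ by germ, to the original one. We do not prove these conjectures.

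\subsection{A Varchenko formula for nearby eigenvalues}\label{ssnewton}

Let now $f:(\C^n,0)\to(\C,0)$ be non-degenerate with Newton polyhedron $N$. Its nearby singularities may be degenerate \cite{ELT}, so Varchenko's formula \cite{V} does not apply to them. Theorem \ref{thA} shows that the set of their eigenvalues nevertheless depends only on $N$. It can be computed as follows.

A {\it $V$-face} is a face $\Gamma\subset N$, possibly unbounded, whose affine span misses the origin and is a hyperplane in a coordinate subspace $\R^J$. Let $m_\Gamma$ be the lattice distance from this hyperplane to $0$, and let $\R_{\geqslant0}^{I_\Gamma}$ be the recession cone of $\Gamma$. Denoting the standard basis by $\be_i$ and the lattice volume in $\R^J$ by $\Vol$, put
$$\nu(\Gamma)=\frac1{m_\Gamma}\Vol\Bigl(\overline{\conv}\bigl(\Gamma\cup\{0\}\bigr)\setminus\overline{\conv}\bigl(\Gamma\cup\{2\be_i\,|\,i\in I_\Gamma\}\bigr)\Bigr).$$
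This number is finite. For a bounded face it is the lattice volume of the face.

\begin{theorem}[proved in Section \ref{sstrunc}]\label{thB}
The product over all $V$-faces
$$R_N(t)=\prod_\Gamma(1-t^{m_\Gamma})^{(-1)^{n-1-\dim\Gamma}\,\nu(\Gamma)}$$
has no poles in $\C\setminus\{1\}$. Its roots in $\C\setminus\{1\}$ are exactly the nearby monodromy eigenvalues of $f$ other than $1$.
\end{theorem}

The codimension $0$ component of $\Phi_{m,I}$ is given by Varchenko's formula for a projection of $N$. The codimension $1$ component is given by an alternating sum of fiber polyhedra $\Psi_{m,I}$, and \cite[Problem 6.16.1]{E} asks for a proof that this sum is a polyhedron.

\begin{theorem}[proved in Section \ref{slow}]\label{thC} Let $n\geqslant2$ and $m>1$.

1. Every nearby eigenvalue of $f$ of order $m$ is tropical in codimension at most $\lfloor n/2\rfloor-1$. This bound is sharp for every $n$.

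2. If $\Phi_{m,J}=0$ for all $J\supsetneq I$, then $(-1)^{n-|I|-1}\Psi_{m,I}$ is a polyhedron. Without this assumption, it becomes a polyhedron after adding explicit terms coming from the $V$-faces with $I_\Gamma\supsetneq I$.

3. For $n=5$, it may happen that neither $\Psi_{m,I}$ nor $-\Psi_{m,I}$ is a polyhedron.
\end{theorem}

\begin{remark}
1. Denef \cite[Lemma 4.6]{D} used the perversity of nearby cycles to show that every eigenvalue is a zero or pole of the monodromy $\zeta$-function at some nearby point. Our proof starts from his idea. What we add is that the same sign pattern prevents cancellation in the tropical fans.

2. Tropical characteristic classes are due to Esterov \cite{E18,E}. Our sign statements rest on a theorem of Franecki and Kapranov \cite{FK}; see \cite{AMSS,E24} for related positivity results in the global algebraic setting. Measuring a perverse sheaf by its vanishing cycles along generic functions is also a known technique, see \cite{M}.

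3. Larson, Payne and Stapledon \cite{LPS} obtained a sufficient condition for $s$ to be a nearby eigenvalue, for simplicial $N$, from a non-negative formula involving local $h$-polynomials. Combining their lattice point count with Theorem \ref{thB}, we obtain a necessary and sufficient condition for every $N$ (Corollary \ref{corh}).

4. Theorem \ref{thC}.2 for $n-|I|=2$ and non-tautological $m$ is \cite[Theorem 6.14.I]{E}.
\end{remark}

\subsection{Structure of the paper}

Section 2 computes the weights of tropical characteristic classes by iterated nearby cycles. It does not depend on the construction of these classes in \cite{E}. Section 3 proves Theorem \ref{thA}. Section 4 treats Newton polyhedra, and Section 5 deals with low codimension.

\section{Tropical characteristic classes via nearby cycles}

\begin{convention}
The face of a polyhedron $G$ on which a linear function $u$ is minimal is denoted by $G^u$, and the minimum by $G(u)$. A unimodular simplex has lattice volume $1$. The dense torus of the coordinate plane $\C^I$ is $T^I$, so $T^\varnothing=\{0\}$. The Euler characteristic is $e$, and direct images of constructible functions are taken with respect to it. The stalkwise Euler characteristic of a constructible complex $P$ is $\chi(P)$. The nearby cycles $\psi_t$ act on complexes and, compatibly, on functions: $\psi_t\varphi(x)$ is the integral of $\varphi$ over the Milnor fiber of $t$ at $x$. They commute with proper direct images.
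\end{convention}

We use the following facts about a perverse sheaf $P$; for the first two, see \cite{Di,Sch}.

(P1) Near a generic point of a $k$-dimensional irreducible component of its support, $P$ is a non-zero local system placed in degree $-k$.

(P2) The shifted nearby and vanishing cycles $\psi_tP[-1]$ and $\phi_tP[-1]$ are perverse. For the former, it suffices that $P$ be perverse outside $t=0$.

(P3) If $P$ is algebraically constructible on a torus, then $\int\chi(P)\,de\geqslant0$, see \cite{FK}.

(P4) On a manifold, the characteristic cycle of $P$ is a positive combination of conormal varieties, whose projections cover $\supp P$. If $q(x)=0$ and $x$ is an isolated stratified critical point of $q$ on $\supp P$, then $\chi(\phi_qP[-1])(x)$ is the intersection number of this cycle with the graph of $dq$ at $(x,d_xq)$, see \cite{Gi,Sa}.

We also need a computation for a normal crossing divisor $D$ in a manifold $E$. Suppose that $p$ components of $D$ pass through a point $z$, and that $z\in\{t=0\}\subset D$. The part of the Milnor fiber of $t$ outside $D$ is homotopy equivalent to a disjoint union of $(p-1)$-dimensional tori. Hence
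\begin{equation}\label{eqnc}
\psi_t\one_{E\setminus D}(z)=\begin{cases}\text{the order of $t$ along $D$ at $z$}&\text{if }p=1,\\0&\text{if }p>1.\end{cases}
\end{equation}

\subsection{Weighted fans and flags}

Let $T$ be a torus and $\Lambda$ its lattice of one-parameter subgroups. We treat two cases together.

-- In the {\it global} case, functions and complexes on $T$ are algebraically constructible, and we put $C=\Lambda\otimes\R$.

-- In the {\it local} case, $T=T^I$ with $I\ne\varnothing$, functions and complexes are restrictions of constructible germs on $(\C^I,0)$, and we put $C=\R^I_{>0}$.

A {\it weighted fan} is a finite linear combination of closed rational polyhedral cones intersected with $C$, modulo subdividing a cone into cones of the same dimension. It may have components of several dimensions. Write each component as a combination of cones of a single polyhedral fan; the {\it support} is the union of all the cones that have non-zero weights.

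For linearly independent $u_1,\ldots,u_k\in\Lambda$, let $[u_1,\ldots,u_k]$ be the cone that they span, weighted by the index of $\sum\Z u_i$ in its saturation. For dependent vectors this symbol is $0$.

\begin{definition}
A {\it flag} is a sequence $\bv=(v_1,\ldots,v_k)$ that extends to a basis of $\Lambda$ and has $v_1\in C$. The empty flag is allowed in the global case only. A $k$-dimensional cone {\it contains} $\bv$ if it contains $v_1+\varepsilon v_2+\ldots+\varepsilon^{k-1}v_k$ for all small $\varepsilon>0$. The weight $w(\Phi;\bv)$ of a weighted fan $\Phi$ is the total weight of its $k$-dimensional cones containing $\bv$.
\end{definition}

The points $v_1+\ldots+\varepsilon^{k-1}v_k$ span a $k$-dimensional space, so for small $\varepsilon$ they are interior to any such cone. Thus $w(\Phi;\bv)$ is unchanged by subdivisions. Every primitive vector $v\in C$ of a cone starts a flag contained in that cone. Therefore the numbers $w(\Phi;\bv)$ determine $\Phi$, and
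\begin{equation}\label{eqsupp}
v\in\supp\Phi\iff w(\Phi;\bv)\ne0\text{ for some flag $\bv$ starting with }v.
\end{equation}

\subsection{Initial parts of constructible functions}

Let $v\in C$ be primitive. Choose a smooth toric variety $Z$ whose fan has the ray $\R_{\geqslant0}v$. We take $Z$ projective in the global case, and a toric blow-up of $\C^I$ in the local case. The orbit $T_v$ of this ray is a torus with the lattice $\Lambda/\Z v$, and its closure is projective. A character $t$ with $\langle t,v\rangle=1$ is an equation of $T_v$ in $T\cup T_v$. For a function $\varphi$ and a complex $P$ on $T$, define on $T_v$
$$\ini_v\varphi=\psi_t\varphi,\qquad\ini_vP=\psi_tP[-1].$$
Multiplying $t$ by a unit does not change the nearby cycles locally, up to isomorphism \cite{Ve}. So $\ini_v\varphi$ does not depend on $t$, and both objects are constructible for an analytic stratification of $\overline{T_v}$. By Chow's theorem they are algebraically constructible, and the operation can be iterated.

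\begin{definition}
For a flag $\bv$, put $w(\varphi;\bv)=\int\ini_{v_k}\cdots\ini_{v_1}\varphi\,de$, each $v_j$ being taken modulo the preceding vectors. A weighted fan $\Phi$ is {\it the class of} $\varphi$ if $w(\Phi;\bv)=w(\varphi;\bv)$ for all flags. The class of a function on $T^\varnothing$ is its value, regarded as a weighted fan in the point $\R^\varnothing_{>0}$.
\end{definition}

We say that a subvariety $V\subset T$ {\it reaches} $v$ if its closure meets $T_v$. By curve selection, this means that $V$ contains a punctured arc whose vector of orders is a positive multiple of $v$. Every subvariety of positive dimension reaches some vector. The support of $\varphi$ is the closure of $\{\varphi\ne0\}$ in $T$.

\begin{lemma}\label{llead}
1. If the support of $\varphi$ does not reach $v$, then $\ini_v\varphi=0$.

2. Otherwise, let $k$ be the largest dimension of its irreducible components that reach $v$. Then $w(\varphi;\bv)=0$ for all flags of length greater than $k$ starting with $v$. If the generic values of $\varphi$ on the $k$-dimensional components reaching $v$ have the same sign, then $w(\varphi;\bv)\ne0$ for some flag of length $k$ starting with $v$.

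3. If $P$ is perverse on the intersection of $T$ with a neighborhood of $T_v$, then $(-1)^{l}w(\chi(P);\bv)\geqslant0$ for every flag of length $l$ starting with $v$.
\end{lemma}

\begin{proof}
For irreducible $V$, the function $\ini_v\one_V$ is supported on $\bar V\cap T_v$. This set is empty or has pure dimension $\dim V-1$. This proves Part 1 and the vanishing in Part 2.

For the rest of Part 2, we may assume that near $T_v$ we have $\varphi=\sum c_V\one_V+\varphi'$, where $c_V>0$, $\dim V=k$ and $\dim\supp\varphi'<k$. At a generic point of a component of $\bar V\cap T_v$, the Milnor fiber of $t|_{\bar V}$ is homotopy equivalent to that of a transversal curve, which is a finite non-empty set. The support of $\ini_v\varphi'$ has dimension less than $k-1$. Hence the support of $\ini_v\varphi$ has dimension $k-1$, and the generic values on its components of this dimension are positive. If $k=1$, then $\int\ini_v\varphi\,de>0$. If $k>1$, choose $v_2$ reached by one of these components and repeat.

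By (P2), the complex $\ini_{v_l}\cdots\ini_{v_1}P$ is perverse. Its Euler characteristic is $(-1)^lw(\chi(P);\bv)$, so Part 3 follows from (P3).
\end{proof}

\subsection{Normal crossings}

Let $D=\bigcup_bD_b$ be a simple normal crossing divisor in a complex manifold $E$, with finitely many smooth, possibly disconnected $D_b$. We write $D_K=\bigcap_{b\in K}D_b$ and $D_K^\circ=D_K\setminus\bigcup_{b\notin K}D_b$. Let $h:E\setminus D\to T$ be a holomorphic map. Assume that there are $u_b\in\Lambda$ such that every character $\xi$ pulls back to a meromorphic function of order $\langle\xi,u_b\rangle$ along $D_b$. In the global case, assume that $E$ is compact. In the local case, assume that $h$ extends to a proper map from $E$ to a neighborhood of $0\in\C^I$.

\begin{proposition}\label{pnc}
The class of $h_*\one_{E\setminus D}$ is
$$\Phi(h)=\sum_Ke(D_K^\circ)\,[u_b\,|\,b\in K],$$
where $K$ runs over the sets with $\sum_{b\in K}u_b\in C$.
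\end{proposition}

\begin{proof}
First, $\Phi(h)$ does not change when we blow up $D_M$ with $|M|\geqslant2$. The new divisor has the vector $u=\sum_{b\in M}u_b$. For $K\supset M$, the new strata over $D_K^\circ$ are bundles of tori, and have zero Euler characteristic except for $|M|$ sections. The vectors of these sections are obtained from those of $K$ by replacing one $u_b$, $b\in M$, with $u$. The corresponding symbols add up to $[u_b\,|\,b\in K]$.

We prove that $w(h_*\one;\bv)=w(\Phi(h);\bv)$ by induction on the length of $\bv$. For the empty flag, both sides are $e(E\setminus D)$. Otherwise choose $Z$ and $t$ for $v_1$ as above. Monomial ideals can be principalized by blowing up strata \cite{Go}. So we may assume that $h$ extends to a holomorphic map $E\to Z$, proper over a neighborhood of $\overline{T_{v_1}}$. Then the vectors of each non-empty stratum lie in one cone of the fan of $Z$.

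The stratum $D_b^\circ$ maps to $T_{v_1}$ exactly when $u_b=c_bv_1$ with $c_b>0$. In this case $D_b$ is compact, and $h_b:D_b^\circ\to T_{v_1}$ satisfies the global assumptions, with the vectors $u_{b'}$ taken modulo $v_1$. By (\ref{eqnc}) and properness,
$$\ini_{v_1}h_*\one=\sum_bc_b\,(h_b)_*\one.$$

On the other hand, suppose that the cone of a non-zero term of $\Phi(h)$ contains $\bv$. Since $v_1$ spans a ray of the fan of $Z$, it spans an edge of this cone. So exactly one of the generators is of the form $u_b=c_bv_1$. A simplicial cone with this generator contains $\bv$ if and only if its image modulo $v_1$ contains $(v_2,\ldots,v_k)$, and its index is $c_b$ times the index of the image. Thus
$$w(\Phi(h);\bv)=\sum_bc_b\,w\bigl(\Phi(h_b);(v_2,\ldots,v_k)\bigr),$$
and the induction hypothesis applies.
\end{proof}

\section{The tropicalization of the eigenvalue locus}

Let $s$ be a root of unity of order $m$. Let $\cP_s$ be the generalized $s$-eigenspace of the monodromy on $\psi_f\C_{\cS}[n-1]$, extended by zero to $(\C^r,0)$. It is perverse by (P2), and its support is $\Sigma_s$. For the Milnor fiber $F_x$ of $f$ at $x$, put
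$$\chi_s(x)=\sum_j(-1)^j\dim H^j(F_x)_s=(-1)^{n-1}\chi(\cP_s)(x).$$
By (P1), at a generic point $x$ of a $k$-dimensional component of $\Sigma_s$ we have
\begin{equation}\label{eqsign}
H^{n-1-k}(F_x)_s\ne0\qquad\text{and}\qquad(-1)^{n-1-k}\chi_s(x)>0.
\end{equation}

\subsection{Adapted resolutions}

\begin{definition}\label{defadapt}
A log resolution $\pi:W\to\cS$ of $f$ is {\it adapted} if the zero set of $(fx_1\cdots x_r)\circ\pi$ is a simple normal crossing divisor $\bigcup_aE_a$.
\end{definition}

If $\pi$ factors through the blow-up of $0$, it is adapted to generic linear coordinates by Bertini's theorem. So adapted resolutions always exist.

Let $m_a\geqslant0$ be the order of $f$ along $E_a$, and let $u_a\in\Z^r_{\geqslant0}$ be the vector of orders of the coordinates. Write $u_a^I$ for its projection to $\Z^I$. For a set of indices $L$, let $I_L$ be the set of coordinates that are zero in all $u_a$, $a\in L$. Then $\pi(E_L^\circ)\subset T^{I_L}$. Call $L$ a {\it $V$-set} if $E_L\ne\varnothing$ and exactly one of the numbers $m_a$, $a\in L$, is positive. Denote this number by $m_L$.

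\begin{definition}\label{defphi}
The fans of an adapted resolution are
$$\Phi_{m,I}=\sum_L\sum_Ke(E^\circ_{L\cup K})\,[u_b^I\,|\,b\in K].$$
Here $L$ runs over the $V$-sets with $I_L=I$ and $m|m_L$, and $K$ runs over the sets disjoint from $L$ with $I_{L\cup K}=\varnothing$.
\end{definition}

All the strata in this sum lie over the origin. For an embedded toric resolution and non-tautological $m$, this is the fan of \cite[Definition 5.9]{E}, written out by \cite[Theorem 5.7]{E}. Indeed, the $V$-strata of that paper are the components of the sets $E_L^\circ$ outside the strict transform $Y$ of $X$. The strata inside $Y$ do not contribute, since the components of $Y$ have $u_b=0$.

\begin{proposition}\label{pclass}
The fan $\Phi_{m,I}$ is the class of $\chi_s|_{T^I}$. In particular, it does not depend on the adapted resolution.
\end{proposition}

\begin{proof}
A'Campo's formula \cite{AC} says that $\chi_s=\sum_{m|m_L}\pi_*\one_{E_L^\circ}$, the sum being over $V$-sets. For $I=\varnothing$ this is the claim. For $I\ne\varnothing$, apply Proposition \ref{pnc} to each map $\pi:E_L\to\C^I$ with $I_L=I$.
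\end{proof}

\subsection{The main theorem}

An arc $\gamma:(\C,0)\to(\C^r,0)$ has a vector of orders $\ord\gamma\in(0,\infty]^r$. For an analytic germ $\Sigma$, let $\Trop\Sigma$ be the closure in $(0,\infty]^r$ of the set of positive multiples of $\ord\gamma$, over all arcs $\gamma$ in $\Sigma$. The constant arc is allowed, so $\Trop\Sigma$ is empty only if $\Sigma$ is.

We embed $\R^I_{>0}$ into $(0,\infty]^r$ by setting the other coordinates equal to $\infty$. Define the open cone
$$\Omega_I=\R^I_{>0}\setminus\overline{\bigcup\nolimits_{J\supsetneq I}\supp\Phi_{m,J}}.$$

\begin{theorem}\label{main}
1. The set $\Trop\Sigma_s$ is the closure of $\bigcup_I\supp\Phi_{m,I}$.

2. We have $\dim\Sigma_s=\max_I\dim\Phi_{m,I}$. If $I$ is maximal among the sets with $\Sigma_s\cap T^I\ne\varnothing$, then $\dim\Phi_{m,I}=\dim(\Sigma_s\cap T^I)$.

3. On $\Omega_I$, all non-zero weights of the $k$-dimensional component of $\Phi_{m,I}$ have the sign $(-1)^{n-1-k}$.
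\end{theorem}

\begin{proof}
If a primitive vector lies in $\supp\Phi_{m,I}$, then $\Sigma_s\cap T^I$ reaches it, by (\ref{eqsupp}), Proposition \ref{pclass} and Lemma \ref{llead}.1. Also, $\Phi_{m,\varnothing}\ne0$ implies $0\in\Sigma_s$. This gives one inclusion in Part 1.

For the other inclusion, we prove the following statement, together with Part 3, by descending induction on $I$:

\smallskip
$(A_I)$ {\it If an arc $\gamma$ in $\Sigma_s$ has $\ord\gamma\in\R^I_{>0}$, then $\ord\gamma$ lies in the closure of $\bigcup_{J\supset I}\supp\Phi_{m,J}$.}
\smallskip

Let $I\ne\varnothing$, and let $v\in\Omega_I$ be primitive. Denote by $\Sigma'$ the union of the irreducible components of $\Sigma_s$ whose generic point lies in some $T^J$ with $J\supsetneq I$. We claim that $\Sigma'\cap T^I$ does not reach $v$.

Otherwise, one of these components $V$ contains an arc $\gamma$ with $\ord\gamma\in\R_{>0}v$. After a ramified change of the parameter, $\gamma$ lifts to a resolution of $V$. Perturb the lift by a generic term of large degree $l$. We obtain an arc $\gamma_l$ in $V$ whose generic point is in $T^J$ and which agrees with $\gamma$ in degrees less than $l$. Then $\ord\gamma_l\to\ord\gamma$ as $l\to\infty$. By $(A_J)$, this contradicts $v\in\Omega_I$.

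Near a point of $T^I\setminus\Sigma'$, the sheaf $\cP_s$ is supported on $T^I$. So its restriction to $T^I\setminus\Sigma'$ is perverse. By the claim, Lemma \ref{llead}.3 applies at $v$ and gives Part 3.

The claim also shows that every component of $\Sigma_s\cap T^I$ reaching $v$ is dense in a component of $\Sigma_s$. By (\ref{eqsign}), the generic value of $\chi_s$ on it is non-zero, and its sign depends only on the dimension. If such components exist, then $v\in\supp\Phi_{m,I}$ by Lemma \ref{llead}.2 and (\ref{eqsupp}). This proves $(A_I)$, since there is nothing to prove for $\ord\gamma\notin\Omega_I$.

Now let $I=\varnothing$. If $\Phi_{m,J}\ne0$ for some $J\ne\varnothing$, then the closure of its support contains $(\infty,\ldots,\infty)$, and both statements are trivial. Otherwise $\Sigma_s\subset\{0\}$ by the induction hypothesis, and they follow from (\ref{eqsign}) with $k=0$.

It remains to prove Part 2. By Lemma \ref{llead}.2, we have $\dim\Phi_{m,I}\leqslant\dim(\Sigma_s\cap T^I)$. By the same lemma and (\ref{eqsign}), equality holds if all top-dimensional components of $\Sigma_s\cap T^I$ are dense in components of $\Sigma_s$. This is so when $I$ is maximal, and also when $T^I$ contains the generic point of a top-dimensional component of $\Sigma_s$.
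\end{proof}

\begin{remark}
1. Pure dimension cannot be dropped. Glue $\C^2$ and $\C^3$ at the origin, with the functions $x^3+y^3$ and $u^2+v^2+w^3$. Then $s=\exp(2\pi i/3)$ occurs once on $H^1(F_0)$, once on $H^2(F_0)$, and nowhere else. So $\chi_s=0$, and all the fans vanish.

2. The requirement that $\pi$ be an isomorphism over $\cS\setminus X$ enters \cite{E} through A'Campo's formula, and is needed already for the implication proved there. For the smooth germ $x+y+z^2$, the toric blow-up with the successive new rays $(1,1,0)$, $(1,1,1)$, $(2,2,1)$ would give $\Phi_{2,\varnothing}=1$.
\end{remark}

\subsection{A quadratic correction}

Outside $\Omega_I$, the restriction of $\cP_s$ to $T^I$ need not be perverse. We now replace it with a complex that always is. Fix $I$, choose generic $c_j\in\C$, and put
$$q=\sum_{j\notin I}c_jx_j^2,\qquad\widetilde\chi_{s,I}=(\chi_s-\psi_q\chi_s)|_{T^I}.$$

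\begin{proposition}\label{pquad}
The perverse sheaf $\phi_q\cP_s[-1]$ has the support $\Sigma_s\cap\C^I$. Hence its restriction to $T^I$ is perverse, with the support $\Sigma_s\cap T^I$ and the stalkwise Euler characteristic $(-1)^{n-1}\widetilde\chi_{s,I}$.
\end{proposition}

\begin{proof}
Take a Whitney stratification for $\cP_s$ in which $\C^I$ is a union of strata. By Bertini's theorem, $\{q=0\}$ is smooth and transversal to the strata outside $\C^I$. So the support is contained in $\Sigma_s\cap\C^I$.

Conversely, let $x$ be a generic point of a component $V$ of $\Sigma_s\cap\C^I$, and let $H\subset\C^r$ be a normal slice to $V$ at $x$. Near $x$, the slice is transversal to a Whitney refinement of the stratification that is compatible with $\{q=0\}$. Therefore restriction to $H$ commutes with $\phi_q$, and $\cP_s|_H[-\dim V]$ is perverse with the support $\Sigma_s\cap H$, see \cite{Sch}. Stratified critical points of $q|_H$ near $x$ lie in $\{q=0\}$. By the two transversality statements, $x$ is the only one on $\Sigma_s\cap H$.

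Since $d_xq=0$, the graph of $d(q|_H)$ passes through $(x,0)$. So does the conormal variety of every subvariety containing $x$. Thus the intersection number in (P4) is positive, and $x$ is in the support.
\end{proof}

For $I=\varnothing$, A'Campo's formula turns this into a criterion that needs no adaptedness.

\begin{corollary}
Let $\pi$ be any log resolution of $f$, with $\pi^{-1}(X)=\bigcup_aE_a$, and let $F_q$ be the Milnor fiber of $q=\sum_jc_jx_j^2$ at $0$. The integer
$$(-1)^{n-1}\sum_{m|m_a}\Bigl(e\bigl(E_a^\circ\cap\pi^{-1}(0)\bigr)-e\bigl(E_a^\circ\cap\pi^{-1}(F_q)\bigr)\Bigr)$$
is non-negative. It is positive if and only if $s$ is a nearby monodromy eigenvalue.
\end{corollary}

\section{Newton polyhedra}

From now on, $m>1$, and $f:(\C^n,0)\to(\C,0)$ is non-degenerate with Newton polyhedron $N$. This means that, for every bounded face $F$, the part $f^F$ of $f$ supported on $F$ has $0$ as a regular value on the torus.

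\subsection{The contribution of a face}\label{ssface}

Let $G$ be a polyhedron with the recession cone $\R^I_{\geqslant0}$, whose vertices lie in a lattice containing $\Z^I$ as a saturated sublattice. The lattice vectors parallel to $G$ are the characters of a torus $T_G$, which has a projection $p:T_G\to T^I$. For a non-degenerate series $g$ with Newton polyhedron $G$, put
$$\varphi_G=p_*\one_{T_G\setminus\{g=0\}},\qquad\{G\}=\sum_F(-1)^{\dim F}\Vol(F)\,p_*(\text{normal cone of }F).$$
Here $F$ runs over the bounded faces of $G$, and $p_*[u_1,\ldots,u_k]=[pu_1,\ldots,pu_k]$.

Then $\{G\}$ is the class of $\varphi_G$. To see this, apply Proposition \ref{pnc} to a smooth toric variety compatible with $G$, taking for $D$ its boundary together with the closure of $\{g=0\}$. The latter hypersurface has the vector $0$. By Kouchnirenko's formula \cite{K}, its complement in an orbit corresponding to $F$ has the Euler characteristic $(-1)^{\dim F}\Vol F$ if the orbit has dimension $\dim F$, and $0$ otherwise.

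Choose a unimodular refinement of the normal fan of $N$ that does not subdivide the coordinate cones on which $N(\cdot)$ vanishes. It gives an adapted resolution of $f$. Its divisor consists of the toric divisors and the reduced strict transform $Y$ of the part of $X$ in the torus.

As $m>1$, a $V$-set $L$ with $m|m_L$ is a cone generated by the vectors $\be_j$, $j\notin J$, for some $J$, and one more vector. Its orbit has dimension $|J|-1$, and it supports a face $\Gamma\subset N\cap\R^J$ with the recession cone $\R_{\geqslant0}^{I_L}$. If $\dim\Gamma<|J|-1$, then a torus of positive dimension acts freely on the fibers of $E_L^\circ\to T^{I_L}$, so $\pi_*\one_{E_L^\circ}=0$. Otherwise $\Gamma$ is a $V$-face with $m_\Gamma=m_L$, and every $V$-face with $m|m_\Gamma$ arises from exactly one $L$. Taking $g=f^\Gamma$, we obtain
\begin{equation}\label{eqfaces}
\chi_s|_{T^I}=\sum_{I_\Gamma=I,\ m|m_\Gamma}\varphi_\Gamma,\qquad\Phi_{m,I}=\sum_{I_\Gamma=I,\ m|m_\Gamma}\{\Gamma\}.
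\end{equation}
Up to a common sign, these are the fans of \cite[Definition 5.16]{E}.

\subsection{Truncations of unbounded faces}\label{sstrunc}

For a $V$-face $\Gamma\subset\R^J$, the integer points of its affine span generate a sublattice $M_\Gamma\subset\Z^J$ of index $m_\Gamma$.

\begin{definition}
For $I\subsetneq I_\Gamma$, an {\it $I$-truncation} of $\Gamma$ is a facet $G$ of the polyhedron $\overline{\conv}(\Gamma\cup\{2\be_j\,|\,j\in I_\Gamma\setminus I\})$ that is parallel to $\R^I$ and on which its inner normal is positive. For $I=I_\Gamma$, the only $I$-truncation is $G=\Gamma$. Put
$$\widetilde\Phi_{m,I}=\sum_{I_\Gamma\supset I,\ m|m_\Gamma}\ \sum_Gd_G\{G\},$$
where $G$ runs over the $I$-truncations of $\Gamma$, and $d_G$ is the lattice distance from $G$ to $0$. Both $d_G$ and $\{G\}$ are computed in the lattice $M_\Gamma$.
\end{definition}

The terms with $I_\Gamma=I$ add up to $\Phi_{m,I}$.

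\begin{theorem}\label{thtilde}
For every $I$, all non-zero weights of the $k$-dimensional component of $\widetilde\Phi_{m,I}$ have the sign $(-1)^{n-1-k}$. A primitive vector belongs to the support of $\widetilde\Phi_{m,I}$ if and only if $\Sigma_s\cap T^I$ reaches it. We have $\widetilde\Phi_{m,I}\ne0$ if and only if $\Sigma_s\cap T^I\ne\varnothing$.
\end{theorem}

\begin{proof}
By Proposition \ref{pquad}, (P1) and Lemma \ref{llead}, it suffices to show that $\widetilde\Phi_{m,I}$ is the class of $\widetilde\chi_{s,I}$. By (\ref{eqfaces}), the function $\chi_s$ is the sum of the functions $\varphi_\Gamma$ with $m|m_\Gamma$, extended by zero. On $T^I$ we have $\psi_q\varphi_\Gamma=0$ unless $I\subsetneq I_\Gamma$. So it remains to prove, for $I\subsetneq I_\Gamma$, that
\begin{equation}\label{eqtrunc}
-\psi_q\varphi_\Gamma|_{T^I}=\sum_Gd_G\,\varphi_G.
\end{equation}

The restriction of $q$ to $\C^{I_\Gamma}$ has the Newton polyhedron
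$$Q=\conv\{2\be_j\,|\,j\in I_\Gamma\setminus I\}+\R^{I_\Gamma}_{\geqslant0}.$$
Take a smooth toric variety with the torus $T_\Gamma$, compatible with $\Gamma$ and $Q$. It is proper over $\C^{I_\Gamma}$. By non-degeneracy and Bertini's theorem, its boundary and the closures of $\{f^\Gamma=0\}$ and $\{q=0\}$ have normal crossings near the fiber over $0$.

All points over $T^I$ belong to the boundary. The codimension one orbits $O_u$ over $T^I$ correspond to the primitive ray generators $u$ with $u(\be_i)=0$ for $i\in I$ and $u(\be_j)>0$ for $j\in I_\Gamma\setminus I$. Let $f^u$ and $q^u$ be the initial parts of $f^\Gamma$ and $q$, regarded up to monomials as functions on $O_u$. By (\ref{eqnc}),
$$\psi_q\varphi_\Gamma|_{T^I}=\sum_uQ(u)\,p_*\one_{O_u\setminus\{f^uq^u=0\}}.$$

Now use the Cayley trick. Project the set $\{f^u+\tau q^u\ne0\}\subset O_u\times(\C\setminus0)$ to $O_u$. The fiber has the Euler characteristic $-1$ where $f^uq^u\ne0$, and $0$ elsewhere. The series $f^u+\tau q^u$ is non-degenerate by the transversality above, and its Newton polyhedron is $G_u=\conv(\Gamma^u\cup Q^u)$.

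Extend $u$ to a linear function $\tilde u$ on $M_\Gamma$ whose minimum on $\Gamma$ is $Q(u)$. Since $\Gamma$ is at distance $1$ from $0$ in $M_\Gamma$, the function $\tilde u$ is integral and primitive, and its kernel is the character lattice of $O_u\times(\C\setminus0)$. It supports the face $G_u$ of $\conv(\Gamma\cup Q)$. If this face is not a facet, the corresponding term vanishes because of a free torus action. If it is a facet, then it is an $I$-truncation with $d_{G_u}=Q(u)$, and the term is $-d_{G_u}\varphi_{G_u}$.

Finally, the inner normal of an $I$-truncation is positive on the vectors $\be_j$, $j\in I_\Gamma\setminus I$. So the truncation is not parallel to $\Gamma$, meets both $\Gamma$ and $Q$, and equals $G_u$ for a unique $u$. This proves (\ref{eqtrunc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take $I=\varnothing$. Then $\{G\}=(-1)^{\dim\Gamma}\Vol G$. The region in the definition of $\nu(\Gamma)$ is, up to its boundary, the union of the pyramids with the apex $0$ over the $\varnothing$-truncations. Measuring it in $M_\Gamma$, we get $\nu(\Gamma)=\sum_Gd_G\Vol G$. So the order of $R_N$ at $s$ is $(-1)^{n-1}\widetilde\Phi_{m,\varnothing}$, and Theorem \ref{thtilde} applies.
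\end{proof}

\begin{example}
For $f=x^2+yz^2$, the $V$-faces with $m_\Gamma>1$ all have $m_\Gamma=2$. They are one vertex with $\nu=1$, three rays with $\nu=2$, and two unbounded facets with $\nu=4$ and $\nu=2$. The order of $R_N$ at $-1$ is $1-6+6=1$, so the nearby eigenvalues are $\pm1$.
\end{example}

\subsection{A formula without cancellations}

Let $\lambda$ be the homogeneous piecewise linear function on $\R^n_{\geqslant0}$ with $N=\{\lambda\geqslant1\}$ and $\lambda\geqslant0$. Its domains of linearity form a fan. On each ray of this fan, mark the vertex of $N$ lying on it, or the point $2\be_i$ if the ray is a coordinate axis missing $N$. Subdivide every cone $\sigma$ by the cones over the bounded faces of $\conv(\text{marked points of }\sigma)+\sigma$. These subdivisions agree on common faces. Refine the result to a simplicial fan $\Delta$ without new rays.

For $\tau\in\Delta$, let $b_s(\tau)$ be the number of integer points $a$ with $\exp(2\pi i\lambda(a))=s$ in the open parallelepiped spanned by the marked points of $\tau$. Put
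$$\ell(\tau)=\sum_\sigma(-1)^{n-\dim\sigma},$$
where $\sigma\supset\tau$ runs over the cones of $\Delta$ that span coordinate subspaces. This is the value at $1$ of the relative local $h$-polynomial of $\Delta$ at $\tau$. The coefficients of this polynomial are non-negative \cite{AS,KS}.

\begin{corollary}\label{corh}
The order of $R_N$ at $s\ne1$ equals $\sum_\tau b_s(\tau)\ell(\tau)$. Hence $s$ is a nearby eigenvalue if and only if $b_s(\tau)>0$ and $\ell(\tau)>0$ for some $\tau\in\Delta$.
\end{corollary}

\begin{proof}
Let $\sigma\in\Delta$ span $\R^J$. Either $\lambda$ vanishes on $\sigma$, or $\sigma$ lies in the closed cone over a unique $V$-face $\Gamma\subset\R^J$ of dimension $|J|-1$. Let $\det\sigma$ be the index in $\Z^J$ of the lattice generated by the marked points of $\sigma$. By construction, $m_\Gamma\nu(\Gamma)$ is the sum of $\det\sigma$ over the cones belonging to $\Gamma$.

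The linear extension of $\lambda|_\sigma$ is integral on the marked points and maps $\Z^J$ onto $\frac1{m_\Gamma}\Z$. So the half-open parallelepiped of $\sigma$ has $\det\sigma/m_\Gamma$ integer points with $\exp(2\pi i\lambda)=s$ if $m|m_\Gamma$, and none otherwise. It has none if $\lambda|_\sigma=0$. In all cases this number equals $\sum_{\tau\subset\sigma}b_s(\tau)$. It remains to sum over $\sigma$ with the signs $(-1)^{n-\dim\sigma}$.
\end{proof}

\section{Low codimension}\label{slow}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem \ref{thC}.1]
Choose a maximal $I$ with $\Sigma_s\cap T^I\ne\varnothing$, and let $k$ be the dimension of this intersection. By Theorem \ref{main}.2, the number $s$ is tropical in codimension $d=|I|-k$. If $I=\varnothing$, then $d=0$. Otherwise $k\geqslant1$, so $d\leqslant|I|-1$.

For $x\in T^I$, compute $H^*(F_x)_s$ on the fiber $\pi^{-1}(x)$ of the toric resolution from Section \ref{ssface}. The $s$-part of the nearby cycles of $f\circ\pi$ vanishes on $Y$, because $Y$ has multiplicity $1$ and $s\ne1$. On an orbit of codimension $c$, outside $Y$, it is concentrated in the degrees from $0$ to $c-1$. Such an orbit meets $\pi^{-1}(x)$ in dimension $n-|I|-c$, if at all. Hence $H^j(F_x)_s\ne0$ implies, for some $c\geqslant1$,
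$$j\leqslant2(n-|I|-c)+c-1\leqslant2(n-|I|)-2.$$
By (\ref{eqsign}), we may take $j=n-1-k$. This gives $d\leqslant n-|I|-1$. Adding the two bounds for $d$, we get $2d\leqslant n-2$.

Sharpness needs a proof only for $n\geqslant4$. For $d\geqslant1$, consider the polynomial in $n=2d+2$ variables
$$f=z^3+u_1(z-y_0^2-y_1^2)+\sum_{i=2}^du_i(y_i-y_1).$$
The exponents of its $n$ monomials are linearly independent, so $f$ is non-degenerate. Put $g=y_0^2+y_1^2$ and pass to the coordinates $z'=z-g$, $u_1'=u_1+z^2+zg+g^2$ and $y_i'=y_i-y_1$ for $i\geqslant2$. Then
$$f=g^3+u_1'z'+\sum_{i=2}^du_iy_i'.$$
Let $s=\exp(2\pi i/3)$. By the Thom--Sebastiani theorem, $\Sigma_s$ is the pair of lines
$$g=0,\qquad y_1=\ldots=y_d,\qquad z=u_1=\ldots=u_d=0.$$
Also $\chi_s(0)=0$, since $g^3$ defines two normally crossing branches. Outside the origin, both lines lie in $T^I$, where $I$ is the set of the $d+1$ variables $y_i$. So the only non-zero fan is $\Phi_{3,I}$, and it is one-dimensional. Thus $s$ is tropical in codimension $d$ only. For $n=2d+3$, add the square of a new variable and replace $s$ with $-s$.
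\end{proof}

In particular, for $n\leqslant5$ the two tests of \cite[Corollary 6.8]{E}, which concern codimensions $0$ and $1$, find all nearby eigenvalues of non-tautological order.

\subsection{Sums of fiber polyhedra}

Let $G$ be as in Section \ref{ssface}, and let $B$ be its projection along $\R^I$. The {\it fiber polyhedron} $\int G$ is $1+\dim B$ times the Minkowski integral of the fibers of $G\to B$ with respect to the lattice volume on $B$. We regard it, up to a shift, as a polyhedron in $\R^I$. By \cite[Proposition 6.4]{E}, with our signs, the codimension one component of $\{G\}$ is $(-1)^{\dim B+1}$ times the dual fan of $\int G$. The virtual polyhedron of \cite{E} and its corrected version are
$$\Psi_{m,I}=\sum_{I_\Gamma=I,\ m|m_\Gamma}(-1)^{\dim\Gamma-|I|}\int\Gamma,\qquad\widetilde\Psi_{m,I}=\sum_{I_\Gamma\supset I,\ m|m_\Gamma}(-1)^{\dim\Gamma-|I|}\sum_Gd_G\int G.$$

\begin{proof}[Proof of Theorem \ref{thC}.2]
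The dual fans of $-\Psi_{m,I}$ and $-\widetilde\Psi_{m,I}$ are the codimension one components of $\Phi_{m,I}$ and $\widetilde\Phi_{m,I}$. A virtual polyhedron whose dual fan has non-negative weights has a concave support function, so it is a polyhedron. By Theorem \ref{thtilde}, this always applies to $(-1)^{n-|I|-1}\widetilde\Psi_{m,I}$. By Theorem \ref{main}.3, it applies to $(-1)^{n-|I|-1}\Psi_{m,I}$ if $\Phi_{m,J}=0$ for all $J\supsetneq I$.
\end{proof}

The last assumption holds, for example, if the projection $N^I$ of $N$ along $\R^I$ meets all coordinate axes. Indeed, there are then no $V$-faces with $I_\Gamma\supsetneq I$.

\begin{proof}[Proof of Theorem \ref{thC}.3]
Let $m=2$, let $N$ be the Newton polyhedron of
$$f=(y_1+y_2)z_2^4+z_1^2z_2^2+z_1^6+(y_1+y_2^2)z_1^4z_3,$$
and let $I$ consist of the variables $y_1,y_2$. The $V$-faces with $I_\Gamma=I$ are the preimages of the bounded $V$-faces $B$ of $N^I$. The vertices of $N^I$ are $a=(0,4,0)$, $b=(2,2,0)$, $c=(6,0,0)$ and $d=(4,0,1)$, and its bounded $V$-faces are as follows.
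$$\begin{array}{c|cccccc}
B&a&c&ab&bc&cd&bcd\\\hline
m_B&4&6&4&6&6&6\\
\Vol B&1&1&2&2&1&2
\end{array}$$
Denote the fibers of $N$ over the four vertices by $N_a,\ldots,N_d$. The fibers $N_b$ and $N_c$ are trivial, while $N_a$ and $N_d$ are the Newton polyhedra of $y_1+y_2$ and $y_1+y_2^2$. Each $B$ is a simplex, and the monomials of $f$ lie only over its vertices. So the fiber polyhedron over $B$ is $\Vol B$ times the sum of the fibers over its vertices. Therefore
$$\Psi_{2,I}=(1-2)N_a+(-1+2)N_d=N_d-N_a.$$
Its dual fan has the weight $1$ on the ray through $(2,1)$ and the weight $-1$ on the ray through $(1,1)$.
\end{proof}

In this example, the three $V$-faces with $I_\Gamma\supsetneq I$ contribute $-2N_a$, $-2N_d$ and $4N_a+4N_d$, so that $\widetilde\Psi_{2,I}=N_a+3N_d$.

\begin{remark}
The other two parts of \cite[Problem 6.16]{E} ask to classify the cases in which $\Psi_{m,I}$ or $\Phi_{m,I}$ is trivial. Theorem \ref{thB} and Corollary \ref{corh} decide when the fans $\Phi_{m,I}$ vanish for all $I$ at once. We do not give a list of such cases for an individual $I$.
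\end{remark}

\end{document}
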